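\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\I}{\mathrm{I}}
\newcommand{\Ib}{\overline{\mathrm{I}}}
\newcommand{\TCL}{\mathrm{TCL}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the convexity of injectivity domains]
{A short proof of the convexity of injectivity domains on nonfocal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figalli, Gallou\"et and Rifford proved that a compact nonfocal Riemannian
manifold satisfying the Ma--Trudinger--Wang condition has convex injectivity
domains. We derive this theorem from textbook facts on geodesics and a maximum
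principle on a single segment.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $(M,g)$ is a smooth compact connected Riemannian manifold
without boundary, of dimension $n\geq 2$, with geodesic distance $d$, and we set
$c:=d^2/2$. The velocities at $x\in M$ whose geodesics keep minimizing beyond
time one form the \emph{injectivity domain}
\[
\I(x):=\Bigl\{v\in T_xM \,\big|\, d\bigl(x,\exp_x(tv)\bigr)=t|v|
\text{ for some } t>1\Bigr\}.
\]
We write $\Ib(x)$ for its closure and $\TCL(x)$ for its boundary, the
\emph{tangent cut locus}. When $v\in\I(x)$, the function $c$ is smooth near
$(x,\exp_x v)$, and one can form the \emph{Ma--Trudinger--Wang tensor}
\begin{equation}\label{eq:tensor}
\Sg_{(x,v)}(\xi,\eta):=-\frac32\,
\frac{\partial^4}{\partial s^2\,\partial t^2}\bigg|_{s=t=0}
c\bigl(\exp_x(t\xi),\exp_x(v+s\eta)\bigr),\qquad \xi,\eta\in T_xM.
\end{equation}

\begin{Def}
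Condition \textbf{(MTW)} holds if $\Sg_{(x,v)}(\xi,\eta)\geq 0$ whenever
$x\in M$, $v\in\I(x)$, and $\xi,\eta\in T_xM$ are orthogonal.
\end{Def}

This condition comes from the regularity theory of optimal transport
\cite{MTW,Loeper}. Figalli, Rifford and Villani \cite{FRV} showed that the
continuity of optimal maps for the cost $c$, between all densities bounded above
and away from zero, requires both \textbf{(MTW)} and the convexity of the sets
$\I(x)$. Villani \cite{Villani} conjectured that the first requirement implies
the second. We are concerned with this implication for the following class of
manifolds.

\begin{Def}
The manifold $(M,g)$ is \emph{nonfocal} if $d_{tv}\exp_x$ is invertible for all
$x\in M$, $v\in\TCL(x)$ and $t\in[0,1]$.
\end{Def}

On such manifolds, Loeper and Villani \cite{LV} obtained uniform convexity of the
injectivity domains from a strict version of \textbf{(MTW)}. Figalli, Gallou\"et
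and Rifford \cite{FGR} then treated \textbf{(MTW)} itself. Our purpose is to give
a short proof of their result.

\begin{Thm}\label{thm:main}
If $(M,g)$ is nonfocal and \textup{\textbf{(MTW)}} holds, then $\I(x)$ is convex
for every $x\in M$.
\end{Thm}

We know of two earlier proofs. The one in \cite{FGR} is a continuity argument on
the radius of a ball in the tangent spaces, whose openness step is a bootstrap on
semiconvexity constants. It relies on Lipschitz estimates for the tangent cut
loci, on a perturbation lemma ensuring that a path meets the cut locus finitely
many times, and on an extension of $\Sg$ beyond $\I(x)$. The second is the recent
proof by OpenAI \cite{OpenAI} of Villani's conjecture in full, with no
nonfocality assumption. On a nonfocal manifold its analysis of conjugate points
can be omitted. What remains is a continuation in time of the subgradient graphs
of $c$-convex functions, based on a local injectivity theorem, invariance of
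domain and a covering argument.

The proof below needs none of these tools. It has two parts. First, at a point
$w\in\TCL(x)$, the domain $\I(x)$ can bend the wrong way only in proportion to
the amount by which a certain segment, with endpoints of norm $|w|$, sticks out
of another injectivity domain. Second, we select the segment that sticks out the
most, with a weight $e^{-Lr^2}$ for segments reaching norm $r$, and apply the
second derivative test on it. For large $L$ this contradicts the first part,
unless no segment sticks out at all.

The ingredients of the first part have clear antecedents. The smooth branches of
$c$ are the extended costs of Figalli and Rifford \cite{FR}. The computation in
Lemma \ref{lem:curve} is a version of one due to Kim and McCann \cite{KM}, which
also underlies \cite{LV,FGR}. The idea of using \textbf{(MTW)} up to an error
linear in the distance to the injectivity domain is from \cite{FGR}. We implement
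it by contracting segments radially, a device that also appears in
\cite[Section 3]{OpenAI}. What is new is the weighted maximum principle of the
second part. It replaces both the continuity argument and the bootstrap, much as
Bielecki's exponential weight \cite{Bielecki} replaces step-by-step continuation
for ordinary differential equations.

Section \ref{sec:prelim} contains the first part and Section \ref{sec:proof} the
second. Section \ref{sec:conclusion} comments on the hypotheses.

\section{Preliminary results}\label{sec:prelim}

From now on $(M,g)$ is nonfocal and satisfies \textbf{(MTW)}. Besides the first
variation formula and the Gauss Lemma, we quote only the following two facts, see
\cite[Chapter 13, \S 2]{doCarmo}.
\begin{itemize}
\item[(a)] The cut time
$t_{cut}(x,e):=\max\{t\geq0 \mid d(x,\exp_x(te))=t\}$ is a positive continuous
function on the unit tangent bundle.
\item[(b)] If $w=t_{cut}(x,e)\,e$ and $d_w\exp_x$ is invertible, then $x$ and
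$\exp_x w$ are joined by at least two minimizing geodesics.
\end{itemize}
For $v\in T_xM$ we set $N(v):=|v|/t_{cut}(x,v/|v|)$, with $N(0):=0$. By (a), the
function $N$ is continuous on $TM$. It is positively homogeneous of degree one,
and
\[
\I(x)=\{N<1\},\qquad \TCL(x)=\{N=1\},\qquad \Ib(x)=\{N\leq1\}
\qquad\text{in } T_xM.
\]
Thus $v\in\Ib(x)$ exactly when $d(x,\exp_xv)=|v|$, and the set
$\Ib:=\{N\leq1\}\subset TM$ is compact. We call \emph{chord} a segment
$[v_0,v_1]$ with $v_0,v_1\in\Ib(x)$ for some $x\in M$. Its \emph{radius} is
$\max\{|v_0|,|v_1|\}$. Our goal is to show that $N\leq1$ on every chord.

Let $\Omega\subset TM$ be the open set of those $(y,q)$ for which $d_q\exp_y$ is
invertible. Nonfocality says that $\Ib\subset\Omega$. Near a point
$(y,q)\in\Omega$, the map $\Psi(y',q'):=(y',\exp_{y'}q')$ is a diffeomorphism, so
the formula
\[
c_q\bigl(y',\exp_{y'}q'\bigr):=\tfrac12|q'|^2,
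\qquad (y',q')\text{ close to }(y,q),
\]
defines a smooth function $c_q\geq c$ near $(y,\exp_yq)$. By the first variation
formula, its gradients in the two variables at the point $\Psi(y',q')$ are
\begin{equation}\label{eq:grad}
\nabla_1c_q=-q',\qquad \nabla_2c_q=d_{q'}\exp_{y'}(q').
\end{equation}
We denote its Hessian in the first variable by
\[
A_q(\xi):=\nabla_1^2c_q(y,\exp_yq)(\xi,\xi),\qquad \xi\in T_yM.
\]
Since $c_{q'}=c_q$ near $\Psi(y',q')$ when $(y',q')$ is close to $(y,q)$, the
quadratic form $A_q$ depends smoothly on $(y,q)\in\Omega$. If $q\in\I(y)$, then
all nearby velocities are minimizing, so $c_q=c$ near $(y,\exp_yq)$ and
\eqref{eq:tensor} reads
\begin{equation}\label{eq:concave}
\frac{d^2}{ds^2}\Big|_{s=0}A_{q+s\zeta}(\xi)=-\frac23\,\Sg_{(y,q)}(\xi,\zeta).
\end{equation}
Finally, for $(y,\bar q),(y,q)\in\Omega$ we set
\[
R_{\bar q,q}(\xi):=A_{\bar q}(\xi)
+\frac{d}{ds}\Big|_{s=0}A_{\bar q+s(q-\bar q)}(\xi)-A_q(\xi).
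\]
This expression involves $A$ only near $\bar q$ and at $q$. It is therefore
smooth in all its arguments, whether or not the segment $[\bar q,q]$ stays in
$\Omega$.

\begin{Lem}\label{lem:chord}
There is a constant $C>0$ with the following property. If $\delta\geq0$ and
$N\leq1+\delta$ on a chord $[\bar q,q]\subset T_yM$, then
\[
R_{\bar q,q}(\xi)\geq-C\delta|\xi|^2\qquad\forall\,\xi\perp q-\bar q.
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:chord}]
For $\lambda\in[0,1]$, the vectors $\lambda\bar q$ and $\lambda q$ stay in the
compact set $\Ib\subset\Omega$. Hence
$|\partial_\lambda R_{\lambda\bar q,\lambda q}(\xi)|\leq C|\xi|^2$, with $C$
depending only on $(M,g)$.

If $0<\lambda<1/(1+\delta)$, the whole segment $[\lambda\bar q,\lambda q]$ lies
in $\I(y)$. By \eqref{eq:concave} and \textbf{(MTW)}, the function
$a(s):=A_{\lambda\bar q+s\lambda(q-\bar q)}(\xi)$ is then concave on $[0,1]$, so
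\[
R_{\lambda\bar q,\lambda q}(\xi)=a(0)+a'(0)-a(1)\geq0.
\]
It follows that $R_{\bar q,q}(\xi)\geq-C(1-\lambda)|\xi|^2$. As
$\lambda\uparrow1/(1+\delta)$, the factor $1-\lambda$ tends to
$\delta/(1+\delta)\leq\delta$.
\end{proof}

In the next lemma, $\nu$ plays the role of an outer normal to $\I(x)$, and
\eqref{eq:curve} that of a one-sided curvature bound. No regularity of $\TCL(x)$
is needed.

\begin{Lem}\label{lem:curve}
There is a constant $K>0$ with the following property. Let $x\in M$,
$w\in\TCL(x)$ and $\delta\geq0$, and assume that $N\leq1+\delta$ on all chords of
radius $|w|$, in all tangent spaces. Then there is $\nu\in T_xM$, with
$\la\nu,w\ra=1$ and $|\nu|\leq K$, such that every smooth curve
$t\mapsto w_t\in\Ib(x)$, defined for $|t|$ small and with $w_0=w$, satisfies
\begin{equation}\label{eq:curve}
\la\nu,\dot w_0\ra=0,\qquad \la\nu,\ddot w_0\ra\leq K\delta\,|\dot w_0|^2.
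\end{equation}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
Let $E$ bound the operator norm of $d_q\exp_y$ for $(y,q)\in\Ib$. There is also
$\sigma>0$ such that, for every $y$, distinct vectors of $\Ib(y)$ with the same
image under $\exp_y$ are at least $\sigma$ apart. Otherwise a sequence of such
pairs would converge to a single point of $\Ib$, contradicting the local
injectivity of $\Psi$.

\smallskip
\noindent\textbf{Step 1:} \textit{Choice of $\nu$.}
Set $y:=\exp_xw$ and $\bar q:=-d_w\exp_x(w)$, so that $\bar q\in\Ib(y)$,
$\exp_y\bar q=x$ and $w=-d_{\bar q}\exp_y(\bar q)$. By (b), there is
$q\in\Ib(y)$ with $q\neq\bar q$ and $\exp_yq=x$. We have $|q|=|\bar q|=|w|$, so
$[\bar q,q]$ is a chord of radius $|w|$. Put
\[
\zeta:=q-\bar q,\qquad p:=d_{\bar q}\exp_y(\zeta),\qquad
\nu:=\frac{2p}{|\zeta|^2}.
\]
The Gauss Lemma gives $\la p,w\ra=-\la\zeta,\bar q\ra=|\zeta|^2/2$. Hence
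$\la\nu,w\ra=1$, and $|\nu|\leq2E/\sigma$.

\smallskip
\noindent\textbf{Step 2:} \textit{Comparison of the two geodesics.}
Given the curve $w_t$, set $y_t:=\exp_xw_t$. Let $\xi$ and $\alpha$ be the
velocity and the covariant acceleration of $y_t$ at $t=0$. For small $t$, the
geodesic from $y_t$ to $x$ that defines $c_{\bar q}(y_t,x)$ is the reverse of
$s\mapsto\exp_x(sw_t)$, which is minimizing. Therefore
\[
c_{\bar q}(y_t,x)-c_q(y_t,x)=c(y_t,x)-c_q(y_t,x)\leq0,
\]
with equality at $t=0$. By \eqref{eq:grad}, the first and second order conditions
at this maximum are
\begin{equation}\label{eq:max}
\la\zeta,\xi\ra=0,\qquad A_{\bar q}(\xi)-A_q(\xi)+\la\zeta,\alpha\ra\leq0.
\end{equation}

\smallskip
\noindent\textbf{Step 3:} \textit{Back to $T_xM$.}
The function $f(t,s):=c_{\bar q}\bigl(y_t,\exp_y(\bar q+s\zeta)\bigr)$ is smooth
near $(0,0)$. From \eqref{eq:grad} and the definition of $A$ we get
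\begin{gather*}
\partial_sf(t,0)=-\la p,w_t\ra,\qquad
\partial_tf(0,s)=-\la\bar q+s\zeta,\xi\ra,\\
\partial_t^2f(0,s)=A_{\bar q+s\zeta}(\xi)-\la\bar q+s\zeta,\alpha\ra.
\end{gather*}
Computing $\partial_t\partial_sf$ and $\partial_t^2\partial_sf$ at $(0,0)$ in
both orders, we find
\[
\la p,\dot w_0\ra=\la\zeta,\xi\ra,\qquad
\la p,\ddot w_0\ra=\la\zeta,\alpha\ra
-\frac{d}{ds}\Big|_{s=0}A_{\bar q+s\zeta}(\xi).
\]
Together with \eqref{eq:max}, this yields
\begin{equation}\label{eq:key}
\la p,\dot w_0\ra=0,\qquad \la p,\ddot w_0\ra\leq-R_{\bar q,q}(\xi).
\end{equation}
Since $\xi\perp\zeta$ and $|\xi|\leq E|\dot w_0|$, Lemma \ref{lem:chord} gives
$-R_{\bar q,q}(\xi)\leq CE^2\delta|\dot w_0|^2$. The lemma follows with
$K:=\max\{2E/\sigma,\,2CE^2/\sigma^2\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

With $K$ as in Lemma \ref{lem:curve}, set $L:=K(1+K\diam M)^2$ and
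\[
\epsilon:=\max\Bigl\{\bigl(N(v)-1\bigr)e^{-Lr^2}\,\big|\,
r\geq0,\ v\text{ lies on a chord of radius }r\Bigr\}.
\]
The maximum exists because $\Ib$ is compact and $N$ is continuous. By definition,
\begin{equation}\label{eq:all}
N\leq1+\epsilon e^{Lr^2}\quad\text{on every chord of radius }r,
\qquad\forall\,r\geq0.
\end{equation}
It suffices to prove that $\epsilon\leq0$. Indeed, each $\Ib(x)$ is then convex,
and so is the increasing union $\I(x)=\bigcup_{0<\lambda<1}\lambda\,\Ib(x)$.
Suppose therefore that $\epsilon>0$.

\smallskip
\noindent\textbf{Step 1:} \textit{A curve in $\Ib(x)$ touching $\TCL(x)$.}
Choose a chord $[v_0,v_1]\subset T_xM$, of radius $r$, on which $N$ takes the
value $1+\epsilon e^{Lr^2}$. Let $\bar v$ be a maximum point on $[v_0,v_1]$ of
\[
F(v):=N(v)+\epsilon e^{L|v|^2}.
\]
Since $F>N$, we have $F(\bar v)>1+\epsilon e^{Lr^2}$. As $|\bar v|\leq r$, this
forces $N(\bar v)>1$. In particular $\bar v$ is not an endpoint of the chord. Let
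$\eta:=(v_1-v_0)/|v_1-v_0|$, and for $|t|$ small set
\[
m(t):=F(\bar v)-\epsilon e^{L|\bar v+t\eta|^2},\qquad
w_t:=\frac{\bar v+t\eta}{m(t)}.
\]
The maximality of $\bar v$ means that $N(\bar v+t\eta)\leq m(t)$, while
$m(0)=N(\bar v)>1$. Hence $w_t$ is a smooth curve in $\Ib(x)$, with
$w_0\in\TCL(x)$ and $|w_0|\leq|\bar v|$. By \eqref{eq:all}, Lemma
\ref{lem:curve} applies at $w_0$ with
\[
\delta:=\epsilon e^{L|\bar v|^2}>0.
\]
Let $\nu$ be the vector it provides.

\smallskip
\noindent\textbf{Step 2:} \textit{The second derivative test.}
We differentiate the identity $m(t)w_t=\bar v+t\eta$ twice. With $m$, $\dot m$,
$\ddot m$ evaluated at $t=0$, we get
\[
\dot m\,w_0+m\,\dot w_0=\eta,\qquad
\ddot m\,w_0+2\dot m\,\dot w_0+m\,\ddot w_0=0.
\]
Since $\la\nu,w_0\ra=1$ and $\la\nu,\dot w_0\ra=0$, taking scalar products with
$\nu$ gives $\dot m=\la\nu,\eta\ra$ and $-\ddot m=m\la\nu,\ddot w_0\ra$. The
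first of these relations shows that
\[
m|\dot w_0|=\bigl|\eta-\la\nu,\eta\ra w_0\bigr|\leq1+K\diam M.
\]
The second, combined with \eqref{eq:curve} and $m>1$, then gives
\[
-\ddot m\leq K\delta\,m|\dot w_0|^2\leq K\delta\,(1+K\diam M)^2=L\delta.
\]
On the other hand, directly from the definition of $m(t)$,
\[
-\ddot m=\bigl(2L+4L^2\la\bar v,\eta\ra^2\bigr)\,\delta\geq2L\delta.
\]
As $L\delta>0$, these two bounds are incompatible. Hence $\epsilon\leq0$, and
Theorem \ref{thm:main} is proved. \qed

\section{Conclusion and perspectives}\label{sec:conclusion}

The same computation shows what is gained under the strict condition of
\cite{LV}, namely $\Sg_{(x,v)}(\xi,\eta)\geq\kappa_0|\xi|^2|\eta|^2$ for
$\xi\perp\eta$, with $\kappa_0>0$. By Theorem \ref{thm:main}, we may let
$\lambda\uparrow1$ in the proof of Lemma \ref{lem:chord}. Taylor's formula and
\eqref{eq:concave} then give
$R_{\bar q,q}(\xi)\geq\kappa_0|\xi|^2|q-\bar q|^2/3$ for $\xi\perp q-\bar q$. The
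inverse of $d_w\exp_x$ is bounded on $\Ib$, so \eqref{eq:key} improves
\eqref{eq:curve} to $\la\nu,\ddot w_0\ra\leq-\kappa|\dot w_0|^2$, with a uniform
$\kappa>0$. This is an infinitesimal form of the uniform convexity found by
Loeper and Villani.

Nonfocality and \textbf{(MTW)} enter Section \ref{sec:proof} only through Lemma
\ref{lem:curve}. There, nonfocality supplies the second minimizing geodesic, the
two smooth branches of $c$, and the constants $C$ and $\sigma$. We do not know how
to prove that lemma directly when some cut points are conjugate, so our argument
does not recover the general theorem of \cite{OpenAI}.

\begin{thebibliography}{99}

\bibitem{Bielecki}
A.~Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov
dans la th\'eorie des \'equations diff\'erentielles ordinaires},
Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem{doCarmo}
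M.~P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, Boston, 1992.

\bibitem{FGR}
A.~Figalli, T.~Gallou\"et and L.~Rifford, \emph{On the convexity of injectivity
domains on nonfocal manifolds}, SIAM J. Math. Anal. \textbf{47} (2015),
969--1000; arXiv:1404.0141.

\bibitem{FR}
A.~Figalli and L.~Rifford, \emph{Continuity of optimal transport maps and
convexity of injectivity domains on small deformations of $\mathbb S^2$},
Comm. Pure Appl. Math. \textbf{62} (2009), 1670--1706.

\bibitem{FRV}
A.~Figalli, L.~Rifford and C.~Villani, \emph{Necessary and sufficient conditions
for continuity of optimal transport maps on Riemannian manifolds},
Tohoku Math. J. \textbf{63} (2011), 855--876.

\bibitem{KM}
Y.-H. Kim and R.~J. McCann, \emph{Continuity, curvature, and the general
covariance of optimal transportation}, J. Eur. Math. Soc. \textbf{12} (2010),
1009--1040.

\bibitem{Loeper}
G.~Loeper, \emph{On the regularity of solutions of optimal transportation
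problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem{LV}
G.~Loeper and C.~Villani, \emph{Regularity of optimal transport in curved
geometry: the nonfocal case}, Duke Math. J. \textbf{151} (2010), 431--485.

\bibitem{MTW}
X.-N. Ma, N.~S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions
of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177}
(2005), 151--183.

\bibitem{OpenAI}
OpenAI, \emph{Global support and convex injectivity domains under weak MTW},
preprint, September 25, 2026, \texttt{github.com/openai/math}.

\bibitem{Villani}
C.~Villani, \emph{Regularity of optimal transport and cut locus: from nonsmooth
analysis to geometry to smooth analysis}, Discrete Contin. Dyn. Syst.
\textbf{30} (2011), 559--571.

\end{thebibliography}

\end{document}
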